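# A short proof that Glauber dynamics for colourings mixes rapidly below 11Δ/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcourt, Perarnau and Postle proved that Glauber dynamics for $k$-colourings of an $n$-vertex graph of maximum degree $\Delta$ mixes in time $O(k\log k\cdot n^2\log n)$ when $k\ge(\frac{11}{6}-\frac1{84000})\Delta$. We give a short, self-contained proof of a stronger statement: the mixing time is $O(n^2\log k)$ whenever $k>\frac95\Delta$ and $k\ge\Delta+2$. The proof expands one inner product and estimates its terms by Cauchy–Schwarz on two or three vertices at a time.

## 1. Introduction

Let $G=(V,E)$ have $n$ vertices and maximum degree $\Delta$. Give each vertex a list of $k$ colours. Ordinary $k$-colourings are the case where all lists are equal. A colouring is *proper* if it respects the lists and adjacent vertices have different colours. *Glauber dynamics* picks a uniformly random vertex and a uniformly random colour from its list, and recolours the vertex if the result is proper.

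**Theorem 1.** *If $k>\frac95\Delta$ and $k\ge\Delta+2$, then Glauber dynamics has spectral gap $\Omega(1/n)$ and mixing time $O(n^2\log k)$. The implied constants are absolute.*

This contains the main theorem of Delcourt, Perarnau and Postle [8, Theorem 1.1], quoted in the abstract, and its list version [8, Theorem 1.3]. The condition $k\ge\Delta+2$ is automatic for $\Delta\ge2$. It excludes only $(\Delta,k)=(0,1)$, where there is a single colouring, and $(1,2)$, where the chain on ordinary colourings is not irreducible.

**Previous results.** Jerrum [12] proved rapid mixing for $k>2\Delta$. Vigoda [15] reached $k>\frac{11}6\Delta$ by coupling an auxiliary chain, the flip dynamics. The following proofs go below $11/6$ on general graphs.

- Delcourt, Perarnau and Postle [8], and independently Chen and Moitra [6], gained a small constant; see also [5]. The proof in [8] uses Vigoda's coupling analysis, linear programs checked by computer, a new metric, and a comparison theorem.
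- Carlson and Vigoda [4] reached $k\ge1.809\Delta$ for $\Delta\ge125$, using Vigoda's coupling with a different metric.
- Li and Oveis Gharan [14] reached about $1.7408\Delta$ for large $\Delta$. They prove Bochner-type inequalities on whole neighbourhoods and average them with weights obtained from Brouwer's theorem.
- Yang [16] has the best asymptotic bound, $k\ge(1+1/e+\varepsilon)\Delta$ for large $\Delta$. The proof combines resolvent estimates with the spectral gap theorem for the hard-core model up to its uniqueness threshold.

**What is new.** The Bochner method [2] bounds the spectral gap of a Laplacian $D$ by expanding $\langle Df,Df\rangle$. It was applied to colourings in [7, 11, 14, 16]. We instead expand
$$\langle Df,\;Df+\theta Sf\rangle,$$
where $S$ is the Laplacian of the moves that exchange the colours at the two ends of an edge. With this extra term, an edge-by-edge estimate already passes $11/6$.

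The proof needs no flip coupling, linear program, analysis of whole neighbourhoods, or earlier mixing theorem for colourings. Unlike [4, 14, 16], it covers every degree. To my knowledge, $9/5$ is the best ratio proved for all degrees, although [14, 16] are better for large $\Delta$. We do not reprove the $O(kn\log n)$ bound for flip dynamics that [8] uses as an intermediate step.

**Borrowed ideas.** Edge swaps are Vigoda's flips of size two. Using a two-vertex move to shift cost from free neighbours to blocked ones is an idea from coupling proofs [10, 15], and blocked neighbours are central in [4]. The splitting of a two-vertex function into an additive part and a remainder is used in [14], which builds on the two-vertex analysis in [1].

## 2. Reduction to an eigenvalue bound

Put $m=k-\Delta\ge2$. The hypothesis $5k>9\Delta$ says that $5m\ge4\Delta+1$. Hence
$$k<\tfrac94m,\qquad \Delta-1\le\tfrac54(m-1).\tag{1}$$

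Let $\Omega$ be the set of proper colourings, and give $\mathbb R^\Omega$ the inner product $\langle f,g\rangle=\sum_\sigma f(\sigma)g(\sigma)$. Let $A_v(\sigma)$ be the set of colours in the list of $v$ that no neighbour of $v$ uses. Put $a_v=|A_v|$, so that $m\le a_v\le k$. Define
$$(D_vf)(\sigma)=f(\sigma)-\frac1{a_v(\sigma)}\sum_{c\in A_v(\sigma)}f(\sigma^{v\to c}),\qquad D=\sum_vD_v .$$
Each $D_v$ is an orthogonal projection. If $u$ and $v$ are not adjacent, then $D_u$ and $D_v$ commute, so
$$\langle D_uf,D_vf\rangle=\|D_uD_vf\|^2\ge0.\tag{2}$$

Single-vertex recolourings connect $\Omega$. To reach a target colouring, treat the vertices one at a time. Before giving $v$ its target colour, recolour each neighbour that has this colour, which is possible because $m\ge2$. This never disturbs a vertex already treated. So the kernel of $D$ consists of the constant functions.

**Proposition 2.** *Every nonzero eigenvalue of $D$ is at least an absolute constant $\gamma_0>0$.*

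*Proof of Theorem 1.* The transition matrix is $P=I-\frac1{kn}\sum_va_vD_v$. Since $a_v$ does not depend on the colour of $v$, it commutes with $D_v$. Thus $P$ is symmetric and
$$\frac m{kn}D\preceq I-P\preceq I.$$
By (1) and Proposition 2, the eigenvalues of $P$ on functions of mean zero lie in $[0,1-\frac{4\gamma_0}{9n}]$. By Cauchy–Schwarz, the total variation distance from uniform after $t$ steps is at most $\frac12\sqrt{|\Omega|}\,e^{-4\gamma_0t/(9n)}$. Finally, $|\Omega|\le k^n$. ∎

Sections 3–5 prove Proposition 2 for $m\ge3$. The case $m=2$ concerns only paths and cycles and is treated in Section 6.

## 3. The main argument

Assume $m\ge3$, and set
$$\theta=\frac1{4m},\qquad 
\lambda=\begin{cases}0.999&m=3,4,\\ 0.83&m=5,\\ 0.799&m\ge6.\end{cases}$$
In these three cases, (1) and integrality bound $\Delta/m$ by $1$, $\frac65$ and $\frac54$ respectively. Therefore
$$\lambda\Delta\le0.999\,m.\tag{3}$$

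Fix $f\in\mathbb R^\Omega$ and write $g_v=D_vf$. For an edge $e$, let $\sigma^e$ be $\sigma$ with the colours at the ends of $e$ exchanged. Define
$$s_e(\sigma)=\begin{cases}f(\sigma)-f(\sigma^e)&\text{if }\sigma^e\text{ is proper},\\0&\text{otherwise.}\end{cases}$$
Pairing $\sigma$ with $\sigma^e$ gives $\langle f,s_e\rangle=\frac12\|s_e\|^2$.

For adjacent $v,w$, let $A_v^w(\sigma)$ be the set of colours available to $v$ when $w$ is ignored. In the colouring $\sigma$, call the neighbour $w$ of $v$

- *free* if $\sigma_v\in A_w^v$, and *blocked* otherwise;
- *redundant* if $\sigma_w\notin A_v^w$.

Let $\mathrm{fr}_v$, $\mathrm{bl}_v$ and $\mathrm{rd}_v$ count these neighbours; all three are functions of $\sigma$. A redundant neighbour either shares its colour with another redundant neighbour or has a colour outside the list of $v$. So the redundant neighbours together remove at most $\mathrm{rd}_v/2$ colours from that list. Hence
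$$\mathrm{fr}_v+\mathrm{bl}_v\le\Delta,\qquad a_v\ge m+\tfrac12\mathrm{rd}_v.\tag{4}$$

We prove two local estimates.

**Lemma 3 (a swap and a third vertex).**
$$\theta\sum_e\sum_{u\notin e}\langle g_u,s_e\rangle\ \ge\ -\frac{5\theta}{32\lambda}\sum_e\|s_e\|^2-\sum_{v,\sigma}\frac{\lambda\,\mathrm{bl}_v}{a_v}\,g_v^2 .$$

**Lemma 4 (the two ends of an edge).**
$$\sum_{e=vw}\Big(2\langle g_v,g_w\rangle+\theta\langle g_v+g_w,s_e\rangle\Big)\ \ge\ \frac\theta5\sum_e\|s_e\|^2-\sum_{v,\sigma}\frac{\lambda\,\mathrm{fr}_v+\frac12\mathrm{rd}_v}{a_v}\,g_v^2 .$$

Informally, each neighbour costs $\lambda/a_v$ in exactly one of the two lemmas. The surcharge for redundant neighbours is paid by the extra colours in (4).

*Proof of Proposition 2 for $m\ge3$.* Let $Df=\gamma f$ with $\gamma>0$ and $f\neq0$, and consider
$$X=\Big\langle\sum_vg_v,\ \sum_vg_v+\theta\sum_es_e\Big\rangle .$$
The first argument equals $\gamma f$, so
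$$X=\gamma\Big(\sum_v\|g_v\|^2+\frac\theta2\sum_e\|s_e\|^2\Big).\tag{5}$$
The bracket is positive, because $\sum_v\|g_v\|^2=\gamma\|f\|^2$.

Now expand $X$, discard the nonnegative terms (2), and apply Lemmas 3 and 4. This gives
$$X\ge\sum_{v,\sigma}\Big(1-\frac{\lambda\Delta+\frac12\mathrm{rd}_v}{a_v}\Big)g_v^2+\Big(\frac15-\frac5{32\lambda}\Big)\theta\sum_e\|s_e\|^2 .$$
By (4), (3) and (1), the first bracket is at least
$$\frac{m-\lambda\Delta}{a_v}\ge\frac m{1000k}\ge\frac1{2250}.$$
The second bracket exceeds $0.004$, because $\lambda\ge0.799$. Comparison with (5) gives $\gamma\ge1/2250$. ∎

## 4. Proof of Lemma 3

Fix an edge $e$ and a vertex $u\notin e$. Let $\tau$ range over the proper colourings of $G-u$ for which $\tau^e$ is also proper, and put
$$J=A_u(\tau)\cap A_u(\tau^e).$$
The colourings of $G$ in which $e$ can be swapped are exactly the $(\tau,d)$ with $d\in J$, where $d$ is the colour of $u$.

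If $u$ is adjacent to both ends of $e$ or to neither, then $J=A_u(\tau)$. Otherwise write $e=vw$ with $u\sim v$ and $u\not\sim w$. Then $A_u(\tau)\setminus J\subseteq\{\tau_w\}$. In all cases $|J|\ge m-1$.

Let $\bar s(\tau)$ be the mean of $s_e(\tau,d)$ over $d\in J$. As a function of $d\in J$, the difference $g_u(\tau,d)-g_u(\tau^e,d)$ equals $s_e(\tau,d)$ plus a constant. Hence
$$\sum_{d\in J}\big(g_u(\tau,d)-g_u(\tau^e,d)\big)\big(s_e(\tau,d)-\bar s(\tau)\big)=\sum_{d\in J}\big(s_e(\tau,d)-\bar s(\tau)\big)^2\ge0 .$$
Both $s_e$ and $\bar s$ change sign when $\tau$ is replaced by $\tau^e$. Summing over the pairs $\{\tau,\tau^e\}$ therefore gives
$$\langle g_u,s_e\rangle\ge\sum_\tau\bar s(\tau)\sum_{d\in J}g_u(\tau,d).\tag{6}$$

The function $g_u(\tau,\cdot)$ sums to zero over $A_u(\tau)$. So the inner sum in (6) vanishes unless $A_u(\tau)\setminus J=\{\tau_w\}$. In that case it equals $-g_u(\sigma)$, where $\sigma=(\tau,\tau_w)$, and $a_u(\sigma)=|J|+1\le\frac m{m-1}|J|$. By AM–GM and Cauchy–Schwarz,
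$$\theta\,|\bar s(\tau)g_u(\sigma)|\ \le\ \frac\lambda{a_u}g_u(\sigma)^2+\frac{\theta^2a_u}{4\lambda}\bar s(\tau)^2\ \le\ \frac\lambda{a_u}g_u(\sigma)^2+\frac{\theta}{16\lambda(m-1)}\sum_{d\in J}s_e(\tau,d)^2.\tag{7}$$

It remains to sum (7) over all such $e$, $u$ and $\tau$.

*First term.* Since $\sigma_u=\sigma_w$, the vertex $v$ is a blocked neighbour of $u$ in $\sigma$. Since $\tau^e$ is proper, $w$ is the only neighbour of $v$ other than $u$ with colour $\sigma_u$. So $(\sigma,u,v)$ determines $e$ and $\tau$, and each pair $(\sigma,u)$ occurs at most $\mathrm{bl}_u(\sigma)$ times.

*Second term.* For fixed $e$ and $u$, the sum over $\tau$ is at most $\frac\theta{16\lambda(m-1)}\|s_e\|^2$. By (1), at most $2(\Delta-1)\le\frac52(m-1)$ vertices $u$ contribute for a given $e$. Their total is at most $\frac{5\theta}{32\lambda}\|s_e\|^2$. ∎

## 5. Proof of Lemma 4

Without any gain, a free neighbour would cost about $1/a_v$ rather than $\lambda/a_v$. We make up a deficit $\delta\approx1-\lambda$ from two sources. Swaps supply it when the ends of the edge have many available colours in common, and redundancy supplies it when they have few.

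We need the following three properties of $\delta$:
$$\mu-\lambda\mu^2\le\delta\quad\text{for all }\mu\ge1-m^{-2},\tag{i}$$
$$\frac{a/2-\lambda}{a+1}\Big(1-\frac\delta a\Big)\ge\delta\quad\text{for all }a\ge m,\tag{ii}$$
$$\frac{m+1}{2m}\Big(\frac35-\frac4{3m}\Big)\ge\delta.\tag{iii}$$
Choose $\delta$ from the table below. The three left sides are respectively decreasing in $\mu$, increasing in $a$, and increasing in $m$. So it suffices to evaluate them at the least $m$ of each row, with $\mu=1-m^{-2}$ and $a=m$.

| $m$ | $\lambda$ | $\delta$ | left side of (i) | of (ii) | of (iii) |
|---|---|---|---|---|---|
| $3,4$ | 0.999 | 0.1 | 0.0995… | 0.121… | 0.103… |
| $5$ | 0.83 | 0.2 | 0.195… | 0.267… | $1/5$ |
| $\ge6$ | 0.799 | 0.22 | 0.216… | 0.302… | 0.2203… |

**Reduction to one edge.** Fix an edge $e=vw$ and a proper colouring of $G-v-w$. Put $A=A_v^w$, $B=A_w^v$ and $C=A\cap B$, and write
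$$|A|=a+1,\quad |B|=b+1,\quad |C|=\ell,\quad |A\setminus C|=a',\quad |B\setminus C|=b'.$$
Then $a,b\ge m$. The possible colours of $(v,w)$ form the set of *cells*
$$T=\{(x,y)\in A\times B:x\ne y\}.$$
In the cell $(x,y)$, the neighbour $w$ of $v$ is free exactly when $x\in C$, and redundant exactly when $y\notin C$. The edge can be swapped exactly when $x,y\in C$.

Let $g,h,s$ be the restrictions of $g_v,g_w,s_e$ to $T$. For the rest of this section, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to sums over $T$. Put
$$W_g=\sum_T\frac{\lambda\mathbf 1_{x\in C}+\frac12\mathbf 1_{y\notin C}}{|A\setminus\{y\}|}\,g^2,\qquad W_h=\sum_T\frac{\lambda\mathbf 1_{y\in C}+\frac12\mathbf 1_{x\notin C}}{|B\setminus\{x\}|}\,h^2 .$$
It suffices to prove
$$Q:=2\langle g,h\rangle+W_g+W_h+\theta\langle g+h,s\rangle-\frac\theta5\|s\|^2\ \ge\ 0,\tag{8}$$
since summing (8) over all edges and all colourings of the other vertices gives the lemma.

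**Step 1: the cross term.** Project $f|_T$ orthogonally onto the functions of the form $\alpha(x)+\beta(y)$. This gives
$$f(x,y)=\text{const}+\alpha(x)+\beta(y)+r(x,y),\qquad \sum_A\alpha=\sum_B\beta=0,$$
where $r$ sums to zero along every row and column of $T$. Extend $\alpha$ and $\beta$ by zero outside $A$ and $B$. Subtracting from $f$ its mean over $x$, or over $y$, gives
$$g=\alpha(x)+\frac{\alpha(y)}a+r,\qquad h=\beta(y)+\frac{\beta(x)}b+r.\tag{9}$$
If $\ell=0$, then $\langle g,h\rangle=\|r\|^2$ and $s=0$, so (8) holds. Assume $\ell\ge1$.

On $C$, write $\alpha=\bar\alpha+\alpha^\circ$ and $\beta=\bar\beta+\beta^\circ$, where $\bar\alpha,\bar\beta$ are the means over $C$ and $\alpha^\circ,\beta^\circ\in\mathbb R^C$. For $c\in C$, the mean of $g$ over the $b$ cells with $x=c$ is
$$\alpha(c)+\frac{\ell\bar\alpha-\alpha(c)}{ab}=\mu_0\,\alpha^\circ(c)+\mu_1\bar\alpha,\qquad\text{where}\quad \mu_0=1-\frac1{ab},\quad\mu_1=1+\frac{\ell-1}{ab}.\tag{10}$$
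Property (i) applies to both $\mu_0$ and $\mu_1$.

The function $g$ is orthogonal to every function of $y$ alone, and $\langle g,r\rangle=\|r\|^2$. So (10) and the formula for $h$ in (9) give
$$\langle g,h\rangle=\|r\|^2+\mu_0\,\alpha^\circ\!\cdot\beta^\circ+\ell\mu_1\bar\alpha\bar\beta.\tag{11}$$
Thus $Q$ contains the term $2\|r\|^2$. Steps 2 and 3 share it according to the following inequality between sums over cells:
$$2\|r\|^2\ge\sum_{y\notin C}r^2+\sum_{x\notin C}r^2+2\sum_{x,y\in C}r^2.\tag{12}$$

**Step 2: the weighted terms.** The coefficient of $g^2$ in $W_g$ is at least
$$\frac\lambda a\mathbf 1_{x\in C}+\frac\delta{a-\delta}\mathbf 1_{y\notin C}.$$
For $y\in C$ this is an equality. For $y\notin C$ it follows from (ii), which says that $\frac{\lambda+1/2}{a+1}-\frac\lambda a\ge\frac\delta{a-\delta}$.

We apply Cauchy–Schwarz three times. First, by (10),
$$\sum_{x\in C}g^2\ge b\big(\mu_0^2|\alpha^\circ|^2+\ell\mu_1^2\bar\alpha^2\big).$$
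Second, in a cell with $y\notin C$ we have $\alpha(x)=g-r$, so
$$\frac\delta{a-\delta}\,g^2+r^2\ge\frac\delta a\,\alpha(x)^2 .$$
Each $x\in A$ lies in $b'$ such cells. Third, $\alpha$ sums to $-\ell\bar\alpha$ over $A\setminus C$, so
$$\sum_A\alpha^2\ge|\alpha^\circ|^2+\ell\bar\alpha^2+\frac{\ell^2\bar\alpha^2}{a'}\ge|\alpha^\circ|^2+\frac a{a'}\,\ell\bar\alpha^2 .$$
If $a'=0$, then $\bar\alpha=0$ and terms containing $\bar\alpha$ are omitted. Together these bounds give
$$W_g+\sum_{y\notin C}r^2\ \ge\ \frac ba\Big(\lambda\mu_0^2+\delta\frac{b'}b\Big)|\alpha^\circ|^2+\ell\Big(\lambda\mu_1^2\frac ba+\delta\frac{b'}{a'}\Big)\bar\alpha^2.\tag{13}$$
The symmetric inequality holds for $W_h+\sum_{x\notin C}r^2$.

The terms of $Q$ involving $\bar\alpha$ and $\bar\beta$ can now be discarded. This is clear if $\bar\alpha\bar\beta=0$. Otherwise $a',b'>0$, and these terms add up to $\ell$ times
$$2\mu_1\bar\alpha\bar\beta+\lambda\mu_1^2\Big(\frac ba\bar\alpha^2+\frac ab\bar\beta^2\Big)+\delta\Big(\frac{b'}{a'}\bar\alpha^2+\frac{a'}{b'}\bar\beta^2\Big).$$
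By AM–GM and (i), this is at least $2|\bar\alpha\bar\beta|(\lambda\mu_1^2+\delta-\mu_1)\ge0$.

**Step 3: the swaps.** For a pair $\{x,y\}\subseteq C$ of distinct colours, taken in either order, put
$$\xi=\alpha(x)-\alpha(y),\qquad\zeta=\beta(y)-\beta(x),\qquad\rho=r(x,y)-r(y,x),$$
and let $t=\xi+\zeta$ and $z=\xi/a+\zeta/b$. Then $s(x,y)=-s(y,x)=t+\rho$. By (9),
$$(g+h)(x,y)-(g+h)(y,x)=t-z+2\rho .$$
Hence the sum of $2r^2+\theta(g+h)s-\frac\theta5s^2$ over the two cells $(x,y)$ and $(y,x)$ is at least
$$\begin{aligned}
&\rho^2+\theta(t+\rho)(t-z+2\rho)-\tfrac25\theta(t+\rho)^2\\
&\qquad=\big(1+\tfrac85\theta\big)\rho^2+\theta\rho\big(\tfrac{11}5t-z\big)+\theta t\big(\tfrac35t-z\big)\\
&\qquad\ge\theta t\big(\tfrac35t-z\big)-\tfrac{\theta^2}4\big(\tfrac{11}5t-z\big)^2\ =:\ \Phi(\xi,\zeta).
\end{aligned}\tag{14}$$

**Step 4: conclusion.** Summing over unordered pairs in $C$, we have
$$\sum\xi^2=\ell|\alpha^\circ|^2,\qquad\sum\zeta^2=\ell|\beta^\circ|^2,\qquad\sum\xi\zeta=-\ell\,\alpha^\circ\!\cdot\beta^\circ .$$
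Let $p=\min(a'/a,\,b'/b)\ge0$. Since $a'/a\ge1-\frac\ell{a+1}$, and likewise for $b$, we have $p\ge1-\frac\ell{m+1}$. Combining (11)–(14) gives $Q\ge\frac1\ell\sum_{\{x,y\}\subseteq C}\Psi(\xi,\zeta)$, where
$$\Psi(\xi,\zeta)=\ell\,\Phi(\xi,\zeta)+(\lambda\mu_0^2+\delta p)\Big(\frac ba\xi^2+\frac ab\zeta^2\Big)-2\mu_0\,\xi\zeta .$$

We show that the binary quadratic form $\Psi$ is nonnegative. Its coefficient of $\xi\zeta$ is at most $\frac65\theta\ell-2\mu_0$, which is negative because $\ell\le k<\frac94m$. So we may assume $\xi,\zeta\ge0$. Then $0\le z\le t/m$ and $t^2\ge4\xi\zeta$, and (iii) gives
$$\Phi\ \ge\ \theta t^2\Big(\frac35-\frac1m-\frac{121}{400m}\Big)\ \ge\ \frac1m\Big(\frac35-\frac4{3m}\Big)\xi\zeta\ \ge\ \frac{2\delta}{m+1}\,\xi\zeta .$$
By AM–GM and (i),
$$\Psi\ \ge\ 2\xi\zeta\Big(\frac{\delta\ell}{m+1}+\delta p+\lambda\mu_0^2-\mu_0\Big)\ \ge\ 2\xi\zeta\,\big(\delta+\lambda\mu_0^2-\mu_0\big)\ \ge\ 0 .$$
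This proves (8), and with it Lemma 4. ∎

## 6. The remaining case: paths and cycles

Let $m=2$. By (1), $\Delta\le2$ and $k\le4$. The least nonzero eigenvalue of $D$ is the minimum of those of the components of $G$. Up to renaming colours, there are only finitely many components with at most three vertices. So we may assume that $G$ is a path or cycle on at least four vertices, and that $k=4$.

We use the edge chain of Dyer and Greenhill [9]. It picks a uniformly random edge and gives its ends a uniformly random pair of distinct colours from their lists, avoiding the colours of their other neighbours. This rule also makes sense when the current colouring has monochromatic edges.

Each end of the chosen edge has at least three permitted colours. If one end has $j\ge3$ of them, then any given colour is assigned to the other end with probability at most
$$\frac j{j+2(j-1)}\le\frac37 .$$

Take two colourings that differ only at $v$, and update the same edge in both.

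- Each of the $\deg v$ edges containing $v$ removes the disagreement.
- At most $\deg v$ other edges have an end $w$ adjacent to $v$. Each has only one such end, since $G$ is triangle-free. The two update laws are uniform on sets that differ only in pairs giving $w$ one of the two colours of $v$. Their total variation distance is therefore at most $\frac37$, so they can be coupled to create at most $\frac67$ new disagreements in expectation.
- Every other edge is updated identically in the two colourings.

The expected Hamming distance after one step is thus at most $1-\frac1{7|E|}$. By the triangle inequality (path coupling [3]), one step shrinks Lipschitz constants for the Hamming metric by this factor. So every nonconstant eigenfunction has eigenvalue at most $1-\frac1{7|E|}$; see [13, Theorem 13.1].

On $\Omega$, the update at $e$ is an orthogonal projection $P_e$. For $f$ of mean zero we have shown that
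$$\tfrac17\|f\|^2\le\sum_e\|f-P_ef\|^2 .$$
Up to renaming colours, an edge has only finitely many possible sets of permitted pairs, and each is connected by single-vertex recolourings. Hence
$$\|f-P_{vw}f\|^2\le K\big(\|D_vf\|^2+\|D_wf\|^2\big)$$
for an absolute constant $K$. It follows that $\|f\|^2\le14K\langle f,Df\rangle$. This completes the proofs of Proposition 2 and Theorem 1. ∎
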